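\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{nosep,topsep=1ex}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\LB}{\mathrm{RangeBeg}}
\newcommand{\UB}{\mathrm{RangeEnd}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\locus}{\mathrm{locus}}
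\newcommand{\join}{\mathrm{join}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\Sync}{\mathsf{S}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\tg}[1]{\langle #1\rangle}
\newcommand{\rank}[2]{\mathsf{rank}_{W,#1}(#2)}
\newcommand{\select}[2]{\mathsf{select}_{W,#1}(#2)}
\newcommand{\op}[1]{\mathrm{#1}}

\title{A Short Reduction of Compressed Suffix Arrays\\
and Suffix Trees to Prefix Rank and Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressed suffix arrays and suffix trees index a text of length $n$ over an
alphabet of size $\sigma$ in $\bigO(n\log\sigma)$ bits. Kempa and Kociumaka
[SODA 2023] were the first to build them in $o(n)$ time for small $\sigma$.
Their main theorem reduces suffix array access, pattern matching, and suffix
tree navigation to \emph{prefix rank} and \emph{prefix selection} on
$\bigO(n/\log_\sigma n)$ short strings. The reduction takes
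$\bigO(n/\log_\sigma n)$ time and adds $\bigO(\log\log n)$ to the query time.
Its proof is long, mostly because periodic positions, periodic patterns, and
periodic tree nodes each need their own theory.

We give a short proof of the whole theorem. Inside a periodic region, we round
the distance to the next synchronizing position as one rounds a floating-point
number. This splits the entire suffix array into $\bigO(n^{2/3}\log n)$ blocks,
each of which is a shifted subsequence of a single sorted sample of suffixes.
One formula then answers all suffix array queries, and a second one ranks any
pattern among the suffixes. Every suffix tree operation follows from these two.
\end{abstract}

\section{Introduction}

The \emph{suffix array}~\cite{MM93} of a text $T$ of length $n$ lists the
suffixes of $T$ in lexicographic order, and the \emph{suffix
tree}~\cite{Wei73} arranges them in a compact trie. Both take
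$\Theta(n\log n)$ bits, although a text over the alphabet $[0\dd\sigma)$ fits
in $n\lceil\log\sigma\rceil$ bits. Compressed suffix arrays~\cite{GV05,FM05} and
compressed suffix trees~\cite{Sad07} close this gap, and they can be built in
$\bigO(n)$ time~\cite{HSS03,Bel14,MNN17}.

A packed text occupies only $\bigO(n/\log_\sigma n)$ machine words, so there is
room below linear time. Kempa and Kociumaka~\cite{KK23} achieved
$\bigO(n\min(1,\log\sigma/\sqrt{\log n}))$. Their main theorem is a reduction
from all the queries of these indexes to prefix rank and prefix selection on a
sequence of short strings.

The idea of that reduction is simple on texts without periodic regions.
Periodic regions get a second index, made of Lyndon roots, a bitvector of
exponents with an intricate bit-parallel construction, and a special range
counting structure. The case distinction then returns for patterns, and again
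for the basic suffix tree operations. This leads to our question.

\begin{center}
\emph{Can periodic regions be stored in the same prefix rank and selection
instance\\ as the rest of the text, so that the second index is not needed?}
\end{center}

\paragraph{Our Results}
They can. We obtain a short proof of the main theorem
of~\cite{KK23}, stated below with the conventions of Section~\ref{sec:prelim}.

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{KK23}}]\label{th:main}
Suppose that prefix rank and selection on any $m$ strings from
$[0\dd\sigma)^\ell$ can be supported in time $Q=Q(m,\ell,\sigma)$ by a
structure of $S=S(m,\ell,\sigma)$ words, built in time $P_t=P_t(m,\ell,\sigma)$
and working space $P_s=P_s(m,\ell,\sigma)$. Let $T\in[0\dd\sigma)^n$ be a packed
text with $2\le\sigma<n^{1/7}$. Then, for some $m=\bigO(n/\log_\sigma n)$ and
$\ell=\bigO(\log_\sigma n)$ with $\sigma^\ell\le m$, an index of
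$\bigO(n/\log_\sigma n+S)$ words can be built in $\bigO(n/\log_\sigma n+P_t)$
time and $\bigO(n/\log_\sigma n+P_s)$ working space, and it supports:
\begin{enumerate}
\item $\SA$ and $\ISA$ queries in $\bigO(1+Q)$ time;
\item finding the $\SA$ range of a packed pattern $P$ in
  $\bigO(|P|/\log_\sigma n+\log\log n+Q)$ time, and then listing the
  occurrences of $P$ in $\bigO(1+Q)$ time each;
\item every suffix tree operation of Table~\ref{tab:ops} in
  $\bigO(\log\log n+Q)$ time.
\end{enumerate}
\end{theorem}

The reduction is deterministic and its bounds are worst-case.
Table~\ref{tab:ops} contains all the operations of~\cite[Table~1]{KK23}. Item~1
avoids a $\log\log n$ term of the original statement, an improvement first
obtained in~\cite{KK26a}.

No lemma of~\cite{KK23} is used. The outside results we need are the
periodicity lemma and Theorems~\ref{th:sss} and~\ref{th:std}. All of them
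predate~\cite{KK23} and serve as black boxes there too. Besides the second
index, our proof dispenses with periodic patterns, periodic nodes, the maps
between the suffix tree and auxiliary tries, and the index of the reversed text.

Implementing the prefix queries is a separate problem, to which we add nothing.
Since $\sigma^\ell\le m$, the structure of~\cite[Theorem~2.2]{KK23} can be
plugged into Theorem~\ref{th:main}. This recovers the construction time quoted
above, with $\bigO(n\log\sigma)$ bits and $\bigO(\log^\epsilon n)$ time per
operation for any constant $\epsilon>0$.

\paragraph{Related Work}
The closest works are~\cite{KK23} and two sequels by the same authors. The
first~\cite{KK25} turns reductions of this kind into equivalences for binary
texts. The second~\cite{KK26a} makes the equivalences for $\SA$ and $\ISA$
lossless over all alphabets, by speeding up the range counting structure. Both
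keep the separate treatment of periodic positions. We know of no other proof of
the suffix tree part of Theorem~\ref{th:main}. Faster $\ISA$ queries and
further tradeoffs appear in~\cite{Tha26,KK26b}.

Several of our ingredients are borrowed. Synchronizing sets, the handling of
nonperiodic positions, and the rule for comparing periodic suffixes come
from~\cite{KK19,KK23}. Indexes based on prefix-free parsing split the suffix
array into blocks in a similar way~\cite{PFP21}. Our unary labels spend one
symbol per threshold, much as the bitvectors of~\cite[Section~4.4]{KK23} do.
Searching a packed pattern one word at a time is
standard~\cite{BGS17,KK23}, and formula~\eqref{eq:rank} extends the one for
nonperiodic patterns in~\cite[Section~6.2]{KK23}. Representing nodes by $\SA$
ranges and deriving the tree operations from a few primitives
follows~\cite{FMN09} and~\cite[Section~7.4]{KK23}. To our knowledge, the new
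steps are the rounding, the resulting decomposition of the whole suffix array
(Lemma~\ref{lm:blocks}), and its use for ranking patterns without examining
their periods (Proposition~\ref{pr:rank}).

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and states the cited results, and
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:tools} shows how
to sort and search a sample of suffixes. Sections~\ref{sec:sa},
\ref{sec:pm}, and~\ref{sec:st} prove the three items of
Theorem~\ref{th:main} in turn.

\section{Preliminaries}\label{sec:prelim}

Strings are indexed from $1$. We write $[i\dd j]$, $[i\dd j)$, and $(i\dd j]$
for integer intervals, and $X[i\dd j)=X[i]\cdots X[j-1]$. The reverse of $X$ is
$\rev{X}$, its smallest period is $\per(X)$, and $\prec$ is the strict
lexicographic order.

The text is $T\in[0\dd\sigma)^n$ with $2\le\sigma<n^{1/7}$. As in~\cite{KK23},
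it ends with a sentinel $T[n]=0$ that occurs nowhere else (see also
Remark~\ref{rm:sentinel}). We abbreviate $T[j\dd n]$ to $T[j\dd]$. A
\emph{fragment} is a possibly empty substring of $T$ given by its endpoints. A
\emph{window} $T[i\dd j)$ may stick out of the text, and its missing symbols
are then read as $0$.

The $i$th smallest suffix starts at $\SA[i]$, and $\ISA$ is the inverse
permutation. The longest common prefix of $T[j\dd]$ and $T[j'\dd]$ has length
$\LCE(j,j')$. Treating $\sigma$ as an extra, largest symbol, we set
\[
  \LB(P)=|\{j\in[1\dd n]:T[j\dd]\prec P\}|,\qquad \UB(P)=\LB(P\cdot\sigma).
\]
The occurrences of $P\in[0\dd\sigma)^*$ are the entries of
$\SA(\LB(P)\dd\UB(P)]$.

We use the word RAM with $\Theta(\log n)$-bit words, and a \emph{packed} string
takes $\lceil\log\sigma\rceil$ bits per symbol. Throughout,
\[
  \tau=\lfloor\tfrac16\log_\sigma n\rfloor,\qquad\text{so that}\qquad
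  1\le\tau=\Theta(\log_\sigma n)\quad\text{and}\quad\sigma^\tau\le n^{1/6}.
\]
A string of $\bigO(\tau)$ symbols fits in $\bigO(1)$ words. With lookup tables
built in $\bigO(\sqrt n)$ time, we can extract, reverse, or convert such a
string to an integer in $\bigO(1)$ time. Tables also give $\per(X)$ for
$|X|=\tau$, and $\lfloor\log x\rfloor$ for $x\le n$. Radix sort orders
$\bigO(n/\tau)$ keys of $\bigO(\log n)$ bits in $\bigO(n/\tau)$ time. Every
$\bigO(n/\tau)$-time procedure below, cited or not, is deterministic and uses
$\bigO(n/\tau)$ words.

\begin{fact}\label{fa:fw}
If $\per(Y)\le\tau/3$, then every substring $X$ of $Y$ with $|X|\ge\tau$ has
$\per(X)=\per(Y)$. Hence $X$ and its offset in $Y$ determine every symbol of
$Y$.
\end{fact}
\begin{proof}
Let $p=\per(Y)$ and $q=\per(X)\le p$. Since $p+q\le|X|$, the periodicity
lemma~\cite{FW65} makes $\gcd(p,q)$ a period of $X$, so $q$ divides $p$. Thus
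$Y$, being a substring of a power of $X[1\dd p]$, has period~$q$.
\end{proof}

\subsection{Prefix Rank and Selection Queries}

Let $W[1\dd m]$ be a sequence of strings and let $Z$ be a string. The
\emph{prefix rank} $\rank{Z}{y}$, for $y\in[0\dd m]$, counts the indices
$i\le y$ such that $W[i]$ begins with $Z$. The \emph{prefix selection}
$\select{Z}{r}$ is the $r$th smallest index $i$ such that $W[i]$ begins with
$Z$.

\subsection{String Synchronizing Sets}

\begin{definition}[\cite{KK19}]
A set $\Sync_0\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} if it
has two properties.
\begin{description}
\item[Consistency:] Whether $i\in[1\dd n-2\tau+1]$ lies in $\Sync_0$ depends
  only on $T[i\dd i+2\tau)$.
\item[Density:] For $i\in[1\dd n-3\tau+2]$, the interval $[i\dd i+\tau)$ misses
  $\Sync_0$ exactly when $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{description}
\end{definition}

\begin{theorem}[{\cite[Theorems~8.11, 4.3, and~5.4]{KK19}}]\label{th:sss}
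For our value of $\tau$, given the packed text, $\bigO(n/\tau)$ time suffices
to find a $\tau$-synchronizing set of size $\bigO(n/\tau)$, to sort the suffixes
starting in it, and to build a structure answering $\LCE$ queries in $\bigO(1)$
time.
\end{theorem}

\subsection{Standard Data Structures}

\begin{theorem}\label{th:std}
The following structures can be built deterministically.
\begin{enumerate}[label=(\alph*)]
\item\label{it:bv} \emph{Bitvectors~\cite{Jac89,BGKS15,MNV16}.} After
  $\bigO(n/\log n)$ time on a packed bitvector of length $n$, the ones in any
  prefix can be counted in $\bigO(1)$ time.
\item\label{it:pred} \emph{Predecessor search~\cite[Proposition~2]{FG15}.}
  After $\bigO(N)$ time on a sorted list of $N$ integers of $\bigO(\log n)$
  bits, the entries smaller than a given integer can be counted in
  $\bigO(\log\log n)$ time.
\item\label{it:wa} \emph{Weighted ancestors~\cite[Section~6.2.1]{ALLS07}.} Let
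  a tree with $N$ nodes have weights in $[0\dd N)$ that increase away from the
  root. After $\bigO(N)$ time, the highest ancestor of a given node with at
  least a given weight can be found in $\bigO(\log\log N)$ time.
\item\label{it:trie} \emph{Trie search~\cite[Theorem~1]{FG15}.} Let a compact
  trie store $N$ strings over an integer alphabet of size $N^{\bigO(1)}$, with
  constant-time access to their letters. After $\bigO(N)$ time, the
  lexicographic predecessor of a string $R$ among them can be found in
  $\bigO(|R|+\log\log N)$ time.
\end{enumerate}
In each case the space, in words, is bounded by the construction time.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

Suppose that the suffixes in some range of $\SA$ share their first $\delta$
symbols. Deleting these symbols preserves their order. If all the shortened
suffixes lie in a sorted sample, then the range is a subsequence of the sample,
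shifted by $\delta$. If, moreover, the sampled suffixes carry labels and this
subsequence consists of those whose label has a given prefix, then prefix
selection reads off the range. We want to cover $\SA$ with few such
\emph{blocks}, using a sample of size $\bigO(n/\tau)$.

Let $s$ be the first synchronizing position at or after $j$, and let $d=s-j$.
For $d<\tau$, Kempa and Kociumaka shift $j$ to $s$. Larger distances arise only
in periodic regions. Shifting all the way to $s$ there would need a block for
each value of $d$, and there may be $\Theta(n)$ values. We write
\[
  d=t\cdot2^k+u,\qquad t\in[\tau\dd2\tau),\quad u\in[0\dd2^k),
\]
and shift by only $t\cdot 2^k$, arriving at $s-u$. This has three consequences.
\begin{itemize}
\item There are only $\bigO(\tau\log n)$ different shifts, so there are few
  blocks.
\item A periodic region of length $g$ needs one sample for each pair $(k,u)$
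  with $\tau2^k\le g$. That is at most $2g/\tau$ samples.
\item The sample $(k,u)$ serves all values of $t$ up to a threshold, and
  $t<2\tau$. Written in unary, the threshold fits in a label, and comparing $t$
  with it is a prefix test.
\end{itemize}

A pattern is then located by comparing it with the first and last suffixes of
the blocks. If it falls between two blocks, its rank is known. If it falls
inside a block, it shares the $\delta$ common symbols of that block, and we
rank the rest of it in the sample.

\section{Auxiliary Tools}\label{sec:tools}

\subsection{Sorting a Sample of Suffixes}\label{sec:keys}

Take $\Sync_0$ from Theorem~\ref{th:sss} and let
$\Sync=\Sync_0\cup[n-2\tau+1\dd n]$. In a window starting in $[1\dd n]$, the
first $0$ is at text position $n$. So two equal windows starting at different
positions of $[1\dd n]$ contain no $0$, and $\Sync$ is consistent on all of
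$[1\dd n]$. For $j\in[1\dd n]$, define
\[
  s(j)=\min(\Sync\cap[j\dd n]),\qquad d(j)=s(j)-j,\qquad
  H(j)=T[j\dd s(j)+2\tau).
\]
Applying consistency to each length-$2\tau$ window of $H(j)$ shows that, for
$j,j'\in[1\dd n]$,
\begin{equation}\label{eq:head}
  T[j'\dd j'+|H(j)|)=H(j)\quad\Longrightarrow\quad d(j')=d(j).
\end{equation}
Call $j$ \emph{near} if $d(j)<\tau$, and \emph{far} otherwise. A far $j$ has
$s(j)\le n-2\tau+1$, so $H(j)$ lies inside the text. In this case let $Y(j)$ be
$H(j)$ without its last symbol.

\begin{lemma}\label{lm:period}
If $j$ is far, then $p=\per(Y(j))$ is at most $\tau/3$, and $p$ is not a period
of $H(j)$.
\end{lemma}
\begin{proof}
By density, each window $T[i\dd i+3\tau-1)$ with $i\in[j\dd s(j)-\tau]$ has a
period at most $\tau/3$. These windows cover exactly $Y(j)$, and consecutive
ones share at least $\tau$ symbols. By Fact~\ref{fa:fw} they all have the same
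smallest period, which is then a period of $Y(j)$. If $H(j)$ had period $p$,
consistency would put $s(j)-p\ge j$ in $\Sync$, contrary to the choice of
$s(j)$.
\end{proof}

For far $j$, let $\type(j)=-1$ if the last symbol of $H(j)$ is smaller than the
symbol $p$ places before it, and $\type(j)=+1$ if it is larger. The type
depends only on $s(j)$, because $p=\per(T[s(j)\dd s(j)+\tau))$. Now define
\[
  \key(j)=\bigl(T[j\dd j+3\tau-1),\ \gamma(j),\ r(j)\bigr),\qquad
  \gamma(j)=\begin{cases}0&\text{if $j$ is near,}\\
  \type(j)\cdot(n-d(j))&\text{if $j$ is far,}\end{cases}
\]
where $r(j)$ is the rank of $T[s(j)\dd]$ among the suffixes starting in
$\Sync$. Keys have $\bigO(\log n)$ bits and are compared lexicographically.

\begin{lemma}\label{lm:keys}
We have $T[j\dd]\prec T[j'\dd]$ if and only if $\key(j)<\key(j')$. After
$\bigO(n/\tau)$ preprocessing time, $s(j)$, $\type(j)$, and $\key(j)$ take
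$\bigO(1)$ time to compute.
\end{lemma}
\begin{proof}
If the first components differ, they order the suffixes correctly. Suppose they
are equal. If one of the positions, say $j$, is near, then $H(j)$ is a prefix
of the first component. By~\eqref{eq:head}, $j'$ is near and
$T[j\dd s(j))=T[j'\dd s(j'))$, so the third components decide.

Otherwise both are far. By Fact~\ref{fa:fw}, $Y(j)$ and $Y(j')$ have the same
smallest period $p$ and are prefixes of one infinite string $E$ with period
$p$. By Lemma~\ref{lm:period}, $T[j\dd]$ follows $E$ for exactly $d(j)+2\tau-1$
symbols and then leaves it, downwards for type $-1$ and upwards for type $+1$.
The same holds for $j'$. So type $-1$ precedes type $+1$, smaller $d$ comes
first within type $-1$, and larger $d$ comes first within type $+1$. This is
the order of $\gamma$. If $\gamma(j)=\gamma(j')$, then again
$T[j\dd s(j))=T[j'\dd s(j'))$, and the third components decide.

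To find $s(j)$, store $\Sync$ as a sorted array and as a bitvector with rank
support. To get the ranks $r$, take the sorted suffixes of
Theorem~\ref{th:sss} and merge in the at most $2\tau$ added ones, comparing
suffixes with $\LCE$ queries. The rest is table lookup.
\end{proof}

In particular, any $\bigO(n/\tau)$ suffixes can be sorted in $\bigO(n/\tau)$
time.

\subsection{Searching a Sample of Suffixes}

We consider two kinds of \emph{query strings} $P$. An \emph{explicit} one is a
packed string followed by at most one extra symbol, and its cost is
$c(P)=|P|/\tau+\log\log n$. An \emph{implicit} one is a fragment with at most
one extra symbol at each end, and its cost is $c(P)=\log\log n$. The extra
symbols lie in $[0\dd\sigma]$. Every suffix of a query string is a query string
of the same kind.

\begin{proposition}\label{pr:search}
Any list of $\bigO(n/\tau)$ text positions $x_1,x_2,\dots$, possibly with
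repeats, can be preprocessed in $\bigO(n/\tau)$ time so that
$|\{i:T[x_i\dd]\prec P\}|$ can be computed in $\bigO(c(P))$ time for any query
string $P$.
\end{proposition}
\begin{proof}
Let $\mathsf X\subseteq[1\dd n]$ consist of the multiples of $\tau$ and the
positions $x_i+1\le n$, so that $|\mathsf X|=\Theta(n/\tau)$. Sort $\mathsf X$
by keys, and write $\rho(R)=|\{x\in\mathsf X:T[x\dd]\prec R\}|$. The empty query
is trivial, so let $P=aR$ for a symbol $a$. The copies of $n$ in the list are
counted directly. For $x_i<n$,
\[
  T[x_i\dd]\prec aR\quad\Longleftrightarrow\quad
  \bigl(T[x_i],\,\rho(T[x_i+1\dd])\bigr)<\bigl(a,\,\rho(R)\bigr).
\]
One predecessor search among these pairs gives the answer once we know
$\rho(R)$. Here $R$ is either explicit or a fragment followed by at most one
symbol.

\emph{The trie.} Cut each string into \emph{pieces} of $\tau$ symbols, the last
possibly shorter. Turn a piece into an integer below $(\sigma+2)^\tau\le
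n^{1/3}$ by adding $1$ to its symbols, padding it with zeros, and reading it in
base $\sigma+2$. Treating pieces as letters preserves the lexicographic order.
Build the compact trie of the cut suffixes starting in $\mathsf X$. They are
already sorted, and neighbors $x,x'$ share $\lfloor\LCE(x,x')/\tau\rfloor$
pieces, so the usual stack algorithm takes $\bigO(|\mathsf X|)$ time. Edge
labels are read from $T$ on demand. Each node stores its depth in pieces, its
range of leaves, and a predecessor structure on the first pieces of its
outgoing edges. We add the structures of Theorem~\ref{th:std}\ref{it:wa}
and~\ref{it:trie}. For~\ref{it:wa}, depths are replaced by their ranks, and a
predecessor search translates the query depth.

\emph{Explicit $R$.} A trie search gives $\rho(R)$ in $\bigO(c(P))$ time.

\emph{Implicit $R$.} Write $R=FG$, where $F=T[j\dd j+q\tau)$ is a fragment and
$|G|\le\tau$. We look for the highest node $v$ whose label begins with $F$. If
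$q=0$, it is the root. Otherwise, a predecessor search for $\key(j)$ among the
keys of $\mathsf X$ gives $\rho(T[j\dd])$. It also gives the largest sampled
suffix smaller than $T[j\dd]$ and the smallest remaining one, where they exist.
We test with $\LCE$ queries whether they begin with $F$. If neither does, then
no sampled suffix does, and $\rho(R)=\rho(T[j\dd])$. If one does, a weighted
ancestor query from its leaf yields $v$.

Now $\rho(R)$ counts the leaves to the left of the subtree of $v$, and those
leaves in it whose piece number $q+1$ (empty if absent) is smaller than $G$. If
$v$ is a leaf or is deeper than $q$, all leaves in the subtree agree on this
piece, and one comparison suffices. Otherwise we use the predecessor structure
of $v$.
\end{proof}

\section{SA and ISA Queries}\label{sec:sa}

\subsection{The Data Structure}

\paragraph{Definitions}
Let $h$ be the least integer with $\sigma^h\ge2\lfloor\log n\rfloor+3$. For
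$k\in[0\dd\lfloor\log n\rfloor]$, the \emph{tags} $\tg{0}$, $\tg{k,-1}$, and
$\tg{k,+1}$ are the numbers $0$, $2k+1$, and $2k+2$ written with $h$ digits in
base $\sigma$. Set $\ell=h+3\tau$. Then $\ell=\bigO(\log_\sigma n)$ and
\[
  \sigma^\ell=\bigO(\sigma^{3\tau+1}\log n)=\bigO(n^{2/3}\log n)=\bigO(n/\tau).
\]
For $s\in\Sync$, let $g(s)=\max\{d(j):s(j)=s\}$. The positions $j$ with
$s(j)=s$ form the interval $[s-g(s)\dd s]$, so $\sum_s g(s)\le n$.

\begin{definition}[Anchors]\label{def:anchors}
An \emph{anchor} has a position in the text and a label in $[0\dd\sigma)^\ell$.
Each $s\in\Sync$, with $g=g(s)$, creates the following anchors.
\begin{itemize}
\item The anchor $(s)$ has position $s$ and label
  $\tg{0}\cdot\rev{T[s-\tau\dd s+2\tau)}$.
\item For every $k\ge0$ with $\tau2^k\le g$ and every $u\in[0\dd2^k)$, the
  anchor $(s,k,u)$ has position $a=s-u$ and label
  \[
    \tg{k,\type(s-g)}\cdot T[a\dd a+\tau)\cdot\mathtt 1^{f}\mathtt 0^{2\tau-f},
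    \qquad\text{where }f=\min\bigl(2\tau,\lfloor(g-u)/2^k\rfloor\bigr).
  \]
\end{itemize}
\end{definition}

Each $s$ creates at most $1+2g(s)/\tau$ anchors, so their total number is
$m'=\bigO(n/\tau)$. Sort the anchors by the suffixes at their positions,
breaking ties arbitrarily. Let $A[1\dd m']$ and $W[1\dd m']$ list their
positions and labels in this order.

\begin{definition}[Shifts and codes]\label{def:codes}
Each $j\in[1\dd n]$ has an anchor, a \emph{shift} $\delta(j)$, and a
\emph{code}.
\begin{itemize}
\item If $j$ is near, its anchor is $(s(j))$, and
  \[
    \delta(j)=d(j),\qquad \code(j)=\tg{0}\cdot\rev{H(j)}.
  \]
\item If $j$ is far, write $d(j)=t2^k+u$ with $k\ge 0$, $t\in[\tau\dd2\tau)$,
  and $u\in[0\dd2^k)$. This is possible in exactly one way. The anchor of $j$ is
  $(s(j),k,u)$, and with $a=s(j)-u$,
  \[
    \delta(j)=t2^k,\qquad
    \code(j)=\tg{k,\type(j)}\cdot T[a\dd a+\tau)\cdot\mathtt 1^t.
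  \]
\end{itemize}
A \emph{block} is the set of all positions that have a given code.
\end{definition}

In the second case the anchor exists because $\tau2^k\le d(j)\le g(s(j))$. In
both cases its position is $j+\delta(j)$, and everything is computable in
$\bigO(1)$ time by Lemma~\ref{lm:keys}. A code $Z$ has length in
$[h+2\tau\dd\ell)$ and reveals the shift: it is $\delta_Z=|Z|-h-2\tau$ for the
tag $\tg{0}$, and $\delta_Z=(|Z|-h-\tau)\,2^k$ for the tags $\tg{k,\pm1}$.

\begin{lemma}\label{lm:blocks}
Let $J$ be the block of a code $Z$, and let $\delta=\delta_Z$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:common} The string $T[j\dd j+\delta)$ is the same for all
  $j\in J$.
\item\label{it:range} The positions of $J$ fill a range $\SA(b\dd e]$.
\item\label{it:anchors} The anchors of the positions in $J$ are exactly the
  anchors whose labels begin with $Z$.
\end{enumerate}
Consequently, exactly $e-b$ labels begin with $Z$, and
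\begin{equation}\label{eq:sa}
  \SA[b+r]=A[\select{Z}{r}]-\delta\qquad\text{for every }r\in[1\dd e-b].
\end{equation}
\end{lemma}
\begin{proof}
For~\ref{it:range}, by Lemma~\ref{lm:keys}, it suffices to describe $J$ by an
interval of keys.

First let $Z=\tg{0}\cdot\rev{H}$, so that $|H|=\delta+2\tau\le3\tau-1$.
By~\eqref{eq:head}, $J$ consists of all $j\in[1\dd n]$ with $T[j\dd j+|H|)=H$.
This gives~\ref{it:common} and~\ref{it:range}. A label begins with $Z$ exactly
when it belongs to an anchor $(s)$ with $T[s-\delta\dd s+2\tau)=H$. This
equality forces $s-\delta\ge1$, since the first $\delta$ symbols of $H$ are
nonzero. So it holds exactly when $s-\delta\in J$, and then $(s)$ is the anchor
of $s-\delta$. This gives~\ref{it:anchors}.

Now let $Z=\tg{k,\theta}\cdot X\cdot\mathtt 1^t$ with $|X|=\tau$, so that
$\delta=t2^k\ge\tau$. For $j\in J$, the string $X$ occurs at offset $\delta$ in
$Y(j)$, and $|Y(j)|\ge\delta+2\tau-1\ge3\tau-1$. By Lemma~\ref{lm:period} and
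Fact~\ref{fa:fw}, $Z$ therefore determines both $T[j\dd j+\delta)$ and
$V=T[j\dd j+3\tau-1)$. This gives~\ref{it:common}. Conversely, if a far
position $j$ with $d(j)\ge\delta$ has $T[j\dd j+3\tau-1)=V$, then
Fact~\ref{fa:fw} puts $X$ at offset $\delta$ in $Y(j)$. Hence
\[
  J=\{j\text{ far}:\ T[j\dd j+3\tau-1)=V,\ \ \type(j)=\theta,\ \
  \delta\le d(j)<\delta+2^k\}.
\]
This fixes the first component of the key and confines the second to an
interval of nonzero values, which gives~\ref{it:range}.

If $j\in J$ has anchor $(s,k,u)$, then $t2^k+u=d(j)\le g(s)$. Thus $t\le f$ in
Definition~\ref{def:anchors}, and the label begins with $Z$. Conversely, a label
beginning with $Z$ belongs to an anchor $(s,k,u)$ with $t\le f$, so
$t2^k+u\le g(s)$. The position $j=s-u-t2^k$ then has $s(j)=s$, anchor
$(s,k,u)$, and code $Z$. This gives~\ref{it:anchors}.

Finally, the anchor of $j\in J$ is at position $j+\delta$. By~\ref{it:common},
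the map $j\mapsto j+\delta$ preserves the strict order of suffixes on $J$. So
the $r$th position of $J$ in $\SA$ has the $r$th of the anchors described
in~\ref{it:anchors}, which is~\eqref{eq:sa}.
\end{proof}

\paragraph{Components}
There are at most $\sigma^\ell$ blocks. Besides $T$, the $\LCE$ structure, and
the structure of Lemma~\ref{lm:keys}, we store the following.
\begin{enumerate}
\item The array $A$, and the index of every anchor in $A$. These indices are
  kept in one array for each $s\in\Sync$, with $(s)$ at offset $0$ and
  $(s,k,u)$ at offset $2^k+u$.
\item The list of blocks in $\SA$ order. For each block we keep its code, its
  range $(b\dd e]$, and its first and last entries $\SA[b+1]$ and $\SA[e]$. A
  table maps codes to blocks, and a bitvector with rank support marks the
  indices $b+1$.
\item The assumed prefix rank and selection structure for $W$, padded with
  dummy labels to length $m=\max(m',\sigma^\ell)$. The dummies come last, so
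  they affect none of our queries.
\end{enumerate}
The total size is $\bigO(n/\tau+S)$.

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:sa}
$\SA$ and $\ISA$ queries take $\bigO(1+Q)$ time.
\end{proposition}
\begin{proof}
For $\SA[i]$, find the block containing index $i$ with the bitvector, and
apply~\eqref{eq:sa} with $r=i-b$. For $\ISA[j]$, compute $Z=\code(j)$. Look up
the range $(b\dd e]$ of its block and the index $y$ of the anchor of $j$.
By~\eqref{eq:sa}, $\ISA[j]=b+\rank{Z}{y}$.
\end{proof}

\subsection{Construction Algorithm}

\begin{proposition}\label{pr:build}
The components can be built in $\bigO(n/\tau+P_t)$ time and $\bigO(n/\tau+P_s)$
working space.
\end{proposition}
\begin{proof}
After the preprocessing of Lemma~\ref{lm:keys}, generate the anchors in
$\bigO(1)$ time each, and radix sort them by the keys of their positions. This
yields $A$, $W$, and the indices of the anchors. Build the assumed structure
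for the padded $W$.

It remains to list the blocks. For every string $Z$ of length at most $\ell$,
we compute how many labels in $W[1\dd m']$ begin with $Z$, and the indices
$y_Z$ and $y'_Z$ of the first and last such label. One scan of $W$ does this for
$|Z|=\ell$. Each shorter $Z$ then combines the values of its $\sigma$
one-symbol extensions. The total time is $\bigO(m'+\sigma^\ell)$.

For each $Z$ with a positive count and $|Z|\ge h+2\tau$, let
$j=A[y_Z]-\delta_Z$, and test whether $j\ge1$ and $\code(j)=Z$. Only codes can
pass this test, and by Lemma~\ref{lm:blocks} all of them do. By the same lemma,
the count is the size of the block, its first entry is $j$, and its last entry
is $A[y'_Z]-\delta_Z$. Sort the blocks by the keys of their first entries.
Prefix sums of their sizes give the ranges $(b\dd e]$, from which we fill in the
table and the bitvector.
\end{proof}

\section{Pattern Matching Queries}\label{sec:pm}

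\paragraph{Components}
Number the blocks in $\SA$ order, and let the $i$th block fill
$\SA(e_{i-1}\dd e_i]$, where $e_0=0$. In $\bigO(n/\tau)$ time, we build the
structure of Proposition~\ref{pr:search} for two lists. One is $A$. The other
holds the first and last entry of every block,
\[
  B=\bigl(\SA[e_0+1],\ \SA[e_1],\ \SA[e_1+1],\ \SA[e_2],\ \dots\bigr),
\]
so a block of size one contributes its position twice.

\begin{proposition}\label{pr:rank}
For any query string $P$, we can compute $\LB(P)$ in $\bigO(c(P)+Q)$ time.
\end{proposition}
\begin{proof}
Compute the number $z$ of entries $x$ of $B$ with $T[x\dd]\prec P$. Since $B$
is sorted by suffixes, these are its first $z$ entries. If $z=2i$, then the
suffixes smaller than $P$ are exactly those of the first $i$ blocks, and
$\LB(P)=e_i$.

If $z=2i-1$, then $P$ lies between the first and last suffix of the $i$th block.
Let $Z$ be the code of this block, and let $U$ be the common prefix of length
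$\delta_Z$ from Lemma~\ref{lm:blocks}\ref{it:common}. A string lying between two
strings that begin with $U$ also begins with $U$, so $P=UP'$. For $j$ in the
block, $T[j\dd]\prec P$ is then equivalent to $T[j+\delta_Z\dd]\prec P'$.
Compute the number $y$ of entries $x$ of $A$ with $T[x\dd]\prec P'$. These are
the first $y$ entries, so Lemma~\ref{lm:blocks}\ref{it:anchors} gives
\begin{equation}\label{eq:rank}
  \LB(P)=e_{i-1}+\rank{Z}{y}.
\end{equation}
We used at most two searches and one prefix rank query.
\end{proof}

For a packed pattern $P$, we apply Proposition~\ref{pr:rank} to $P$ and to
$P\cdot\sigma$. This gives the $\SA$ range of $P$ in
$\bigO(|P|/\tau+\log\log n+Q)$ time. Proposition~\ref{pr:sa} then lists the
occurrences.

\section{Suffix Tree Queries}\label{sec:st}

Let $\str(v)$ be the label of the path from the root to a node $v$ of the
suffix tree. As in~\cite{KK23}, the node is represented by the pair
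$(b,e)=(\LB(\str(v)),\UB(\str(v)))$. Thus its leaves, counted from the left,
are those numbered $(b\dd e]$. Because of the sentinel, every internal node has
at least two children. We need no further components.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lp{0.34\textwidth}p{0.43\textwidth}@{}}
\toprule
Operation & Result & Implementation\\
\midrule
$\op{isleaf}(v)$ & whether $v$ is a leaf & $e=b+1$\\
$\op{count}(v)$ & number of leaves below $v$ & $e-b$\\
$\op{isancestor}(v,v')$ & whether $v$ is an ancestor of $v'$ & $b\le b'$ and $e'\le e$\\
$\op{index}(v)$ & an occurrence of $\str(v)$ & $\SA[e]$\\
$\op{sdepth}(v)$ & $|\str(v)|$ & $\lambda$\\
$\op{letter}(v,i)$ & $\str(v)[i]$ & $F[i]$\\
$\op{findleaf}(j)$ & leaf labeled $T[j\dd]$ & $(\ISA[j]-1,\ISA[j])$\\
\midrule
$\op{WA}(v,d)$ & highest ancestor with $\op{sdepth}\ge d$ & $\locus(F[1\dd d])$\\
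$\op{slink}(v,i)$ & node labeled $F(i\dd\lambda]$ & $\locus(F(i\dd\lambda])$\\
$\op{slink}(v)$ & node labeled $F(1\dd\lambda]$ & $\op{slink}(v,1)$\\
$\op{wlink}(v,c)$ & node labeled $cF$ & $\locus(cF)$, if its $\op{sdepth}$ is $\lambda+1$\\
$\op{child}(v,c)$ & child whose edge begins with $c$ & $\locus(Fc)$\\
\midrule
$\op{LCA}(v,v')$ & lowest common ancestor & $\join(\min(b,b')+1,\max(e,e'))$\\
$\op{parent}(v)$ & parent of $v$ & the deeper of $\join(b,e)$, defined for $b>0$, and $\join(b+1,e+1)$, defined for $e<n$\\
\midrule
$\op{firstchild}(v)$ & leftmost child & $\down(v,b+1)$, if $v$ is internal\\
$\op{lastchild}(v)$ & rightmost child & $\down(v,e)$, if $v$ is internal\\
$\op{leftsibling}(v)$ & previous child of the parent $w$ & $\down(w,b)$, if leaf $b$ is below $w$\\
$\op{rightsibling}(v)$ & next child of the parent $w$ & $\down(w,e+1)$, if leaf $e+1$ is below $w$\\
$\op{pred}(v,c)$ & last child whose edge begins with a symbol smaller than $c$ & $\down(v,i)$ for $i=\LB(Fc)$, if $v$ is internal and $i>b$\\
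\bottomrule
\end{tabular}
\caption{Suffix tree operations on $v=(b,e)$ and $v'=(b',e')$, where
$F=\str(v)$ and $\lambda=|F|$. The result is $\bot$ when a condition following
``if'' fails or a required node does not exist.}\label{tab:ops}
\end{table}

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:st}
Every operation of Table~\ref{tab:ops} takes $\bigO(\log\log n+Q)$ time.
\end{proposition}
\begin{proof}
By Propositions~\ref{pr:sa} and~\ref{pr:rank}, each of the following four
primitives runs within this time.
\begin{itemize}
\item \emph{Labels.} For $v=(b,e)$, the string $\str(v)$ is the fragment of
  length $\lambda=\LCE(\SA[b+1],\SA[e])$ starting at $\SA[e]$.
\item $\locus(P)$ is the highest node whose label begins with $P$, or $\bot$ if
  $P$ does not occur. It equals $(\LB(P),\UB(P))$ when this range is nonempty.
  We use it for $P\in\{F,cF,Fc\}$, where $F$ is a fragment and
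  $c\in[0\dd\sigma)$. Since $\UB(Fc)=\LB(F\cdot(c+1))$, only implicit query
  strings arise.
\item $\join(i,i')$, for $i\le i'$, is the lowest common ancestor of the leaves
  $i$ and $i'$. It is the locus of the fragment of length
  $\LCE(\SA[i],\SA[i'])$ starting at $\SA[i]$.
\item $\down(v,i)$, for an internal node $v$ and a leaf $i$ below it, is the
  child of $v$ towards that leaf. It is the locus of the fragment of length
  $|\str(v)|+1$ starting at $\SA[i]$.
\end{itemize}
Every row of the table uses $\bigO(1)$ primitives and $\SA$, $\ISA$, or $\LB$
queries. Three rows need a comment, and the others restate definitions. For
$\op{slink}$, a suffix of a node label is again a node label, so the locus has
exactly the required label. For $\op{parent}$, each candidate covers all leaves
of $v$ and at least one more, so it is a proper ancestor of $v$. The parent has a
second child, so it covers leaf $b$ or leaf $e+1$ and is one of the candidates.
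For $\op{pred}$, the leaves $(b\dd i]$ are exactly those below $v$ whose next
symbol after $F$ is smaller than $c$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\tau=\Theta(\log_\sigma n)$, $\ell=\bigO(\tau)$, and
$\sigma^\ell\le m=\bigO(n/\tau)$. The index consists of the components of
Section~\ref{sec:sa} and the two search structures of Section~\ref{sec:pm}. Its
size is $\bigO(n/\tau+S)$, and Propositions~\ref{pr:build} and~\ref{pr:search}
give the construction bounds. Item~1 is Proposition~\ref{pr:sa}, item~2 was
shown in Section~\ref{sec:pm}, and item~3 is Proposition~\ref{pr:st}.
\end{proof}

\begin{remark}\label{rm:sentinel}
The proof only needs $\sigma\le n^{1/6}$. For large $n$ this leaves room to add
a sentinel to a text that lacks one: increase every symbol by one, append $0$,
and use the alphabet size $\sigma+1$. If the prefix structure must keep the
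alphabet $[0\dd\sigma)$, spell each symbol of the labels and codes with two
digits. This doubles $\ell$ and preserves all the asymptotic bounds, though not
the extra guarantee $\sigma^\ell\le m$.
\end{remark}

\end{document}
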